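# A length–area proof that isometric disks in Teichmüller space are holomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonakoudis proved that every totally geodesic isometry from the hyperbolic plane into a finite-dimensional Teichmüller space is holomorphic or anti-holomorphic. His proof uses two extension theorems in several complex variables and Sullivan's rigidity theorem for Kleinian groups. We give a short proof from Teichmüller's theorem, the length–area inequality behind it, and elementary function theory in one variable. The proof gives more: if a geodesic line and a single point have the same mutual distances as a line and a point in the hyperbolic plane, then they lie in one Teichmüller disk.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane with the metric $|d\tau|/(2\operatorname{Im}\tau)$. Let $\mathcal T=\mathcal T_{g,n}$ be a finite-dimensional Teichmüller space. By Royden's theorem [Ro], its Kobayashi distance is the Teichmüller distance $d(X,Y)=\frac12\log K(X,Y)$. Here $K(X,Y)$ is the least dilatation of a quasiconformal map $X\to Y$ that respects the markings.

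**Theorem 1** (Antonakoudis [An, Theorem 1.1]). *Every totally geodesic isometry $f:\mathbb H\to\mathcal T$ is holomorphic or anti-holomorphic. In particular, its image is a Teichmüller disk.*

Teichmüller geodesics minimize length, so the hypothesis says exactly that $f$ preserves distances. No smoothness is assumed.

### Previous work

It is classical that *holomorphic* isometries $\mathbb H\to\mathcal T$ are Teichmüller disks; see [EKK]. Gaussier and Seshadri [GS] proved the analogue of Theorem 1 for strongly convex domains with $C^3$ boundary. Theorem 1 answered [FM, Problem 5.3], and the only proof of it that I know is the original one. That proof has three stages.

1. Bernstein's theorem on separate analyticity extends $f$ holomorphically to a neighborhood of the diagonal in $\mathbb H\times\overline{\mathbb H}$, where the bar denotes the conjugate complex structure.
2. A Hartogs-type argument along a singular foliation extends it to the whole bidisk.
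3. Tanigawa's rigidity theorem [Ta], later improved by Miyachi [Mi], shows that the extension depends on only one variable. Tanigawa's theorem rests on the theory of the Bers boundary and on Sullivan's rigidity theorem [Su].

### What is new

We remove all three stages. The proof below uses no function theory in several variables, no Kleinian groups, no boundary of $\mathcal T$ and no ergodic theory, and it needs no regularity step for $f$. Besides the textbook facts in §2, it uses only the mean value inequality, the gradient estimate for harmonic functions, the open mapping theorem and the first variation of the Dirichlet integral.

We also obtain a stronger statement, which appears to be new. The argument of [An] uses all the geodesics in the disk, whereas ours uses one geodesic and one point.

**Theorem 2.** *Let $\iota:\mathbb H\to\mathcal T$ be a Teichmüller disk and let $Y\in\mathcal T$. Suppose there is $\tau\in\mathbb H$ such that*
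$$d(\iota(i\lambda),Y)=d_{\mathbb H}(i\lambda,\tau)\qquad\text{for all }\lambda>0 .$$
*Then $Y\in\iota(\mathbb H)$.*

The idea is that each end of the geodesic gives a lower bound for a Dirichlet integral on $Y$. The two bounds add up to exactly the energy of the Teichmüller map from $Y$ to the flat surface $\iota(i)$. That map is therefore harmonic, and a one-line computation shows that it is affine.

The method is specific to Teichmüller space. We do not treat the extension to other "disk-rigid" domains in [An, §4].

### Credit for ideas

Reading the length–area inequality as a Dirichlet principle is standard [Ga]. The link between Teichmüller maps and harmonic maps goes back to Gerstenhaber and Rauch [GR]. Inequality (4) below is a finite-difference substitute for Earle's first variation formula [Ea]. Lemma 3 is in the spirit of Forni's estimates on degenerating flat surfaces [Fo]. Proposition 4 bounds a Busemann function, and these functions were computed in general by Walsh [Wa]. The proof does not use the results of [GR, Ea, Fo, Wa].

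## 2. Classical facts

Since $\mathcal T_{1,0}=\mathcal T_{1,1}$, we may assume $2g-2+n>0$. The facts recalled here can be found in [Ga] and [GL].

### Teichmüller's theorem

Let $X\ne Y$ in $\mathcal T$ and put $K=K(X,Y)$. There is a unique extremal map $h_0:X\to Y$, the *Teichmüller map*. It has the form
$$\xi+i\eta\longmapsto K\xi+i\eta$$
in natural coordinates of holomorphic quadratic differentials $\varphi$ on $X$ and $\psi$ on $Y$, with $\int_X|\varphi|=1$ and $\int_Y|\psi|=K$. We call $\varphi$ its *initial differential*.

Let $q$ be a holomorphic quadratic differential of area $1$ on $X\in\mathcal T$, with natural coordinates $z=x+iy$. Let $\Sigma$ be the finite nonempty set consisting of the punctures and the zeros of $q$. For $\tau\in\mathbb H$, the charts $x+\tau y$ define a new complex structure $\iota(\tau)$ on the same marked surface. The map $\iota:\mathbb H\to\mathcal T$ is the *Teichmüller disk* of $q$. It is holomorphic and preserves distances. Its image consists of $X$ and all $Y$ for which the initial differential of $X\to Y$ is a constant multiple of $q$.

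We write
$$X_\lambda=\iota(i\lambda),\qquad\text{with holomorphic coordinate }\ w=x+i\lambda y ,$$
so that $X_1=X$. Geodesics in $\mathcal T$ are unique, and every unit-speed geodesic line has the form $t\mapsto X_{e^{2t}}$ for some $(X,q)$.

**Theorem 2 implies Theorem 1.** Choose $(X,q)$ so that $f(i\lambda)=\iota(i\lambda)$ for all $\lambda>0$. Theorem 2 applies to each point $Y=f(\tau)$, so $f(\mathbb H)\subset\iota(\mathbb H)$. Then $\iota^{-1}\circ f$ is a distance-preserving self-map of $\mathbb H$ that fixes the imaginary axis pointwise. It is therefore $\tau\mapsto\tau$ or $\tau\mapsto-\bar\tau$. ∎

From now on we fix $(X,q)$ and $Y$. *Integrals with no measure indicated are taken with respect to the probability measure $|q|=dx\,dy$.*

### The length–area inequality

Call $h:X\to Y$ *admissible* if it is quasiconformal and respects the markings. The same maps are admissible when regarded as maps $X_\lambda\to Y$. For a real measurable $1$-form $\omega$, defined locally up to sign, put
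$$E_h(\omega)=\|(h^{-1})^*\omega\|_{L^2(Y)}^2 .$$
This Dirichlet integral depends on the conformal structure of $Y$, but not on that of the source.

If $h:X_\lambda\to Y$ is $M$-quasiconformal, quasi-invariance of the Dirichlet integral gives
$$E_h(\alpha\,dx+\beta\,dy)\le M\int\big(\lambda\alpha^2+\lambda^{-1}\beta^2\big).\tag{1}$$
In particular, for fixed $h$, the left side is a continuous quadratic form in $(\alpha,\beta)\in L^2\times L^2$.

We use the Reich–Strebel form of the length–area inequality, which is the usual tool for proving Teichmüller's uniqueness theorem ([RS]; [Ga, Chapter 6]; [GL, Chapter 4]):

> If $F:Y\to Y$ is quasiconformal and homotopic to the identity, with Beltrami coefficient $\nu$, and $\psi\neq0$ is an integrable holomorphic quadratic differential on $Y$, then
> $$\int_Y|\psi|\le\int_Y\frac{\big|1+\nu\,\psi/|\psi|\big|^2}{1-|\nu|^2}\,|\psi| .$$

In a natural coordinate $s+it$ of $\psi$, the fraction equals $|F_s|^2/\operatorname{Jac}F$. So the right side is $E_F(\operatorname{Im}\sqrt\psi)$.

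Let $h_0:X_\lambda\to Y$ be the Teichmüller map, with differentials $\varphi$ and $\psi$ as above. It pulls $\operatorname{Im}\sqrt\psi$ back to $\operatorname{Im}\sqrt\varphi$. Taking $F=h\circ h_0^{-1}$, we get
$$K(X_\lambda,Y)\le E_h(\operatorname{Im}\sqrt\varphi)\qquad\text{for every admissible }h.\tag{2}$$

## 3. Almost positive holomorphic functions are almost constant

**Lemma 3.** *For each large $\lambda$, let $G=G_\lambda$ be a holomorphic function on $X_\lambda\setminus\Sigma$. Suppose that*
$$\int|G|=1\qquad\text{and}\qquad\int\big(|G|-\operatorname{Re}G\big)=o(1/\lambda)\quad\text{as }\lambda\to\infty .$$
*Then $\int|G-1|\to0$.*

*Proof.* Fill in the punctures and use the flat metric $|dw|$, whose area element is $\lambda\,dx\,dy$. The points of $\Sigma$ are cone points whose angles are positive integer multiples of $\pi$.

By compactness there is $r>0$ such that, for $\lambda=1$, every ball of radius $5r$ lies in a chart modelled on the plane or on a single cone. For $\lambda\ge1$, the stretch $z\mapsto w$ takes each model to an isometric one and does not decrease lengths. So the same $r$ works for all $\lambda\ge 1$. This has two consequences.

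* Every point at distance at least $r$ from $\Sigma$ is the center of an embedded Euclidean disk of radius $r$.
* The closed $2r$-balls about the points of $\Sigma$ are disjoint round cones. Removing their interiors leaves a compact connected surface $\Omega=\Omega_\lambda$. The length $L$ of $\partial\Omega$ does not depend on $\lambda$, and $\int_\Omega1=1-O(1/\lambda)$.

*Step 1: a pointwise bound.* The function $|G|-\operatorname{Re}G$ is nonnegative and subharmonic. At distance at least $r$ from $\Sigma$, the mean value inequality gives
$$|G|-\operatorname{Re}G\ \le\ \varepsilon:=\frac{\lambda}{\pi r^2}\int\big(|G|-\operatorname{Re}G\big),$$
and $\varepsilon\to0$ by hypothesis. For large $\lambda$ we thus have $\operatorname{Re}G>-1$ at these points. The principal root $H=\sqrt{1+G}$ is then holomorphic there, and
$$2(\operatorname{Im}H)^2=|1+G|-\operatorname{Re}(1+G)\le|G|-\operatorname{Re}G\le\varepsilon .$$
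The gradient estimate for the harmonic function $\operatorname{Im}H$, on disks of radius $r$, gives $|dH/dw|\le2\sqrt\varepsilon/r$ on $\Omega$. So the curves $H(\partial\Omega)$ have total length at most $2L\sqrt\varepsilon/r$.

*Step 2: $H$ is almost constant on $\Omega$.* We claim that
$$\operatorname{Re}H(\Omega)=\operatorname{Re}H(\partial\Omega).$$
This is clear if $H$ is constant on $\Omega$. Otherwise, take any vertical line that meets the compact set $H(\Omega)$. By the open mapping theorem, the highest point of the intersection is not the image of an interior point of $\Omega$. It therefore lies in $H(\partial\Omega)$, which proves the claim.

Since $\Omega$ is connected, $\operatorname{Re}H(\Omega)$ is an interval. By the claim and Step 1, its length is at most $2L\sqrt\varepsilon/r$, which tends to $0$.

*Step 3: the value of the constant.* Each removed cone, without its vertex, is conformally a punctured disk. So $G$ has the same mean on every circle about the vertex, and its mean over the cone equals its mean over the boundary circle. Hence $m=\int\operatorname{Re}G$ is a weighted average of the values of $\operatorname{Re}G$ on $\Omega$. By connectedness, $m=\operatorname{Re}G(p)$ for some $p\in\Omega$.

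By hypothesis $m\to1$, so
$$(\operatorname{Re}H(p))^2=1+m+(\operatorname{Im}H(p))^2\to2 .$$
Steps 1 and 2 now give $\sup_\Omega|H-\sqrt2|\to0$, and so $\sup_\Omega|G-1|\to0$. In particular $\int_\Omega|G|\to1$. Since $\int|G|=1$, the integral of $|G|+1$ over the complement of $\Omega$ tends to $0$. Therefore $\int|G-1|\to0$. ∎

## 4. One end of the geodesic bounds one Dirichlet integral

Write $K_\lambda=K(X_\lambda,Y)$.

**Proposition 4.** *Suppose that $K_\lambda=A\lambda+o(1)$ as $\lambda\to\infty$, where $A>0$. Then $E_h(dy)\ge A$ for every admissible $h$.*

*Proof.* For large $\lambda$, write the initial differential of the Teichmüller map $X_\lambda\to Y$ as $\varphi=\lambda^{-1}G\,dw^2$. Then $G$ is holomorphic on $X_\lambda\setminus\Sigma$, and $\int|G|=1$.

Write $G=(a+ib)^2$, where $a\ge0$ and $b$ are real measurable functions. Then $\int(a^2+b^2)=1$, and up to sign
$$\operatorname{Im}\sqrt\varphi=\lambda^{1/2}\big(\lambda^{-1}b\,dx+a\,dy\big).$$
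So (2) becomes
$$\frac{K_\lambda}{\lambda}\le E_h\big(\lambda^{-1}b\,dx+a\,dy\big)\qquad\text{for every admissible }h.\tag{3}$$

We use (3) twice. First, let $h$ be the Teichmüller map $X_{\lambda/2}\to Y$. Applying (1) on $X_{\lambda/2}$ gives
$$K_\lambda\le K_{\lambda/2}\int\Big(\tfrac12b^2+2a^2\Big)=K_{\lambda/2}\Big(2-\tfrac32\int b^2\Big).\tag{4}$$
By hypothesis, $2K_{\lambda/2}-K_\lambda=o(1)$ and $K_{\lambda/2}\sim A\lambda/2$. Hence $\int b^2=o(1/\lambda)$.

Since $|G|-\operatorname{Re}G=2b^2$, Lemma 3 shows that $\int|G-1|\to0$. Because $a\ge0$, we have
$$(a-1)^2+b^2\le|a+ib-1|\,|a+ib+1|=|G-1| .$$
So $a\to1$ and $b\to0$ in $L^2$.

Second, fix any admissible $h$ and let $\lambda\to\infty$ in (3). The left side tends to $A$. By continuity of $E_h$, the right side tends to $E_h(dy)$. ∎

## 5. Proof of Theorem 2

We may assume $Y\ne X$. By the distance formula in $\mathbb H$, the hypothesis says that
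$$K_\lambda+\frac1{K_\lambda}=A\lambda+\frac B\lambda\quad\text{for all }\lambda>0,\qquad A=\frac1{\operatorname{Im}\tau},\quad B=\frac{|\tau|^2}{\operatorname{Im}\tau}.\tag{5}$$
As $\lambda\to\infty$, it follows that $K_\lambda=A\lambda+o(1)$ and $K_{1/\lambda}=B\lambda+o(1)$.

Replacing $q$ by $-q$ exchanges $X_\lambda$ with $X_{1/\lambda}$, and $dx$ with $dy$ up to sign. So Proposition 4, applied to $q$ and to $-q$, gives $E_h(dy)\ge A$ and $E_h(dx)\ge B$. Put $K=K_1>1$. Adding the two bounds and using (5) at $\lambda=1$, we obtain
$$E_h(dx)+E_h(dy)\ge K+\frac1K\qquad\text{for every admissible }h.\tag{6}$$

Let $h_0:X\to Y$ be the Teichmüller map, with initial differential $\varphi$. Its dilatation equals $K$ almost everywhere, and $dx,dy$ is an orthonormal coframe for the flat metric of $q$. Therefore
$$E_{h_0}(dx)+E_{h_0}(dy)=\int\Big(K+\frac1K\Big)=K+\frac1K .$$
So $h_0$ minimizes the left side of (6).

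Take a small disk $U\subset X$ on which $q$ has a natural coordinate $z$ and $\varphi$ has a natural coordinate $\zeta=\xi+i\eta$. Put $V=h_0(U)$ and $u=z\circ h_0^{-1}:V\to\mathbb C$.

For $\chi\in C_c^\infty(V,\mathbb C)$ and small real $t$, the map $u+t\chi$ is a diffeomorphism of $V$ onto $z(U)$ that agrees with $u$ outside a compact set. It therefore equals $z\circ h_t^{-1}$ for an admissible map $h_t$ that agrees with $h_0$ outside $U$. The contribution of $V$ to $E_{h_t}(dx)+E_{h_t}(dy)$ is the Dirichlet integral of $u+t\chi$, and the rest does not depend on $t$. That integral is thus smallest at $t=0$, for every $\chi$. Hence $u$ is harmonic on $V$.

Write $z=\Phi(\zeta)$ on $U$, with $\Phi$ holomorphic. Since $K\xi+i\eta$ is a holomorphic coordinate on $V$, harmonicity of $u$ means
$$0=K^{-2}\Phi_{\xi\xi}+\Phi_{\eta\eta}=(K^{-2}-1)\,\Phi''(\zeta).$$
As $K>1$, we get $\Phi''=0$. The meromorphic function $q/\varphi$ equals $(\Phi')^2$ on $U$, so it is constant on $U$ and hence on $X$. Thus $\varphi$ is a constant multiple of $q$, and $Y\in\iota(\mathbb H)$. This proves Theorem 2, and with it Theorem 1. ∎
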